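\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal{T}}

\title{Cosmetic crossings and genus-1 knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the cosmetic crossing conjecture for all knots of genus one, together with its generalization to any number of full twists. The conjecture was previously known for those genus-1 knots whose Alexander polynomial is nontrivial, but only in special cases for the rest. The proof rests on a theorem comparing the genus-1 Seifert surfaces of two knots which differ by twisting a band, in which a hyperelliptic involution is used to produce product disks.
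\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Changing a crossing is the simplest way to modify a knot, and it is natural to ask when this leaves the knot as it was. That certainly happens if the crossing is nugatory. The cosmetic crossing conjecture of X.-S.~Lin \cite[Problem~1.58]{kirby} predicts that it never happens otherwise. This paper concerns the case of knots of Seifert genus one.

The conjecture is known for the unknot \cite{st}, for two-bridge knots \cite{torisu}, and for fibered knots \cite{kalfagianni}. Lee \cite{lee}, building on work of Lidman--Moore \cite{lm}, recently proved it for all knots whose branched double covers are L-spaces, and Wang \cite{wang} proved it for crossings whose oriented resolution is a split link. The study of the genus-1 case was begun by Balm--Friedl--Kalfagianni--Powell \cite{bfkp}, who showed that a counterexample must be algebraically slice. Ito \cite{ito} then used the 2-loop polynomial to show that it must have trivial Alexander polynomial. Some of the remaining knots are ruled out by a congruence involving the Casson invariant \cite{ito} or by the HOMFLY polynomial \cite{ito-homfly}, which takes care of the genus-1 pretzel knots, and certain Whitehead doubles are treated in \cite{bk}. These results leave open even the case of knots with a unique genus-1 Seifert surface. Here we settle the genus-1 case in full.

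We give precise statements below. We then sketch the proof, which shares some ingredients with the approach to genus-1 Seifert surface complements used by Baldwin and Sivek \cite{bs} in their work on knot detection.

\subsection{Our results}\label{ssec:results}

A \emph{crossing disk} for an oriented knot $K\subset S^3$ is an embedded disk $D$ which meets $K$ transversely in two interior points of opposite sign. Inserting $n\neq0$ full twists in the two strands passing through $D$ is a \emph{generalized crossing change}; ordinary crossing changes are the cases $n=\pm1$. It is \emph{nugatory} if $\partial D$ bounds a disk in $S^3\setminus K$, and \emph{cosmetic} if it is not nugatory but results in a knot which is isotopic to $K$ as an oriented knot. Our main theorem is the following:

\begin{theorem}\label{thm:main}
No knot of genus one in $S^3$ admits a cosmetic generalized crossing change.
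\end{theorem}

This applies, for instance, to the untwisted Whitehead doubles of every nontrivial knot. We deduce it from a statement about Seifert surfaces:

\begin{theorem}\label{thm:twist}
Let $F$ be a genus-1 Seifert surface for a nontrivial knot $K\subset S^3$, and let $a\subset F$ be an essential arc. Let $F_n$ be the result of adding $n$ full twists to the band of $F$ with cocore $a$, and let $K_n=\partial F_n$. If $n\neq0$, then $K_n$ and $K$ are not isotopic as oriented knots.
\end{theorem}

\begin{remark}
The knot $K_n$ can be the mirror of $K$, as the pretzel knots $P(-3,3,\pm1)$ show. Our proof also uses the orientation of $K$, and we make no claim about whether $K_n$ can be the reverse of $K$.
\end{remark}

\subsection{Proof outline}\label{ssec:outline}

Baldwin and Sivek classify genus-1 nearly fibered knots in \cite{bs} by treating the sutured complement of a Seifert surface as an abstract manifold, cutting it along product annuli and disks, and then asking how the thickened surface can be glued back in. The last question is tractable because a once-punctured torus has an essentially unique hyperelliptic involution, which is therefore compatible with every gluing. We also work with the sutured complement and a hyperelliptic involution, though the latter plays a different role. No Floer homology group is assumed to be small here, so the product disks need another source. They will come from the involution itself.

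Suppose that $K_n\cong K$ for some $n\neq0$. By Ito's theorem, $\Delta_K(t)=1$. The surfaces $F$ and $F_n$ have the same regular neighborhood, so their sutured complements are a single manifold $M$ equipped with two different sutures,
\[ \gamma_0 \quad\text{and}\quad \gamma_n=\tau_c^n(\gamma_0), \]
where $\tau_c$ is the Dehn twist about the crossing circle $c\subset\partial M$.

If the isotopy from $K_n$ to $K$ carries $F_n$ to $F$, then the Seifert form controls the induced mapping class of $F$. We find that the induced mapping class of $\partial M$ is a product of Dehn twists about three disjoint curves, up to the hyperelliptic involution. A theorem of McCullough \cite{mccullough} then says that $F$ is compressible, which is absurd.

The real difficulty is that $K$ may have other genus-1 Seifert surfaces, which need not be disjoint from $c$. We must therefore compare once-punctured tori $G,G'\subset M$ bounded by $\gamma_0$ and $\gamma_n$. The hyperelliptic involution of $\partial M$ does not extend over $M$ in general, but it rotates both sutures by half a turn, just as the hyperelliptic involutions of $G$ and $G'$ do. It follows that the arcs of $G\cap G'$ come in pairs which are parallel in $G$ and in $G'$ simultaneously. Away from one degenerate situation, such a pair yields product disks for $G$ and $G'$ which lie \emph{on the same side} of these two surfaces. This is Theorem~\ref{thm:pair}.

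On the other hand, if $K$ is hyperbolic and $F_n$ is carried to a surface other than $F$, then comparing these two Seifert surfaces for $K$ yields product disks on \emph{opposite} sides. So some surface has product disks on both sides. Cutting along them leaves two solid tori, and this forces $\Delta_K(t)\neq1$, a contradiction. Finally, if $K$ is a satellite, then Theorem~\ref{thm:pair} and a count of essential tori show that $K$ and $K_n$ have the same companion tori. Replacing the companions with highly twisted solid tori then brings us back to the hyperbolic case.

\subsection{Conventions}

Knots and Seifert surfaces are oriented, and $K\cong K'$ means that some orientation-preserving homeomorphism of $S^3$ carries $K$ to $K'$ as oriented knots. We write $E_K$ for the exterior of $K$. A torus in a 3-manifold is \emph{essential} if it is incompressible and not boundary-parallel. Two-sided incompressible surfaces are $\pi_1$-injective, and every genus-1 Seifert surface for a nontrivial knot is incompressible; we use both facts freely. The letter $\ep$ always denotes a sign.

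\subsection{Organization}

We reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:twist} in \S\ref{sec:background}, where we also recall what we need from the work of Ito and Wang. In \S\ref{sec:rigid}, we show that $F_n$ cannot be carried to $F$. We discuss annuli and product disks in \S\ref{sec:annuli}, and prove Theorem~\ref{thm:pair} in \S\ref{sec:pair}. We then prove Theorem~\ref{thm:twist} for hyperbolic knots in \S\ref{sec:hyperbolic}, and in general in \S\ref{sec:satellite}.

\section{Crossing change background}\label{sec:background}

This section fixes notation and collects some known constraints on a cosmetic crossing change. We start with the reduction to Theorem~\ref{thm:twist}, which follows \cite[\S2]{bfkp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:twist}]
Suppose that $n$ twists along $D$ give a cosmetic generalized crossing change on a genus-1 knot $K$. The exterior of $K\cup\partial D$ is irreducible, since $\partial D$ is an unknot which bounds no disk in $S^3\setminus K$. Let $F$ have least genus among the Seifert surfaces for $K$ which miss $\partial D$. Gabai \cite[Corollary~2.4]{gabai2} proved that $F$ remains Thurston norm-minimizing after all but at most one Dehn filling of $\partial N(\partial D)$. Two of these fillings are exteriors of genus-1 knots, so $F$ has genus one.

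The intersection $F\cap D$ consists of one arc $a$ and possibly some circles. Shrinking $D$ to a small neighborhood of $a$ removes the circles, and changes $\partial D$ by an isotopy in $S^3\setminus K$. If $a$ were inessential in $F$, then $\partial D$ would bound a disk in $S^3\setminus K$. So $a$ is essential, and this contradicts Theorem~\ref{thm:twist}.
\end{proof}

From now on, $F$, $K$, and $a$ are as in Theorem~\ref{thm:twist}. Thicken $F=F\times\{0\}$ using its positive normal direction, and set
\[ V=F\times[-1,1], \qquad \Sigma=\partial V, \qquad M=S^3\setminus\inr(V). \]
The manifold $M$ is irreducible. For a curve $u\subset F$, we write $u_\pm=u\times\{\pm1\}\subset\Sigma$. Let $\ell$ be the core of the annulus $F\setminus a$, and let $m\subset F$ be a simple closed curve meeting each of $a$ and $\ell$ once.

Let $\psi\colon V\to V$ be the full twist along the disk $a\times[-1,1]$. It restricts on $\Sigma$ to the Dehn twist $\tau_c$ about
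\[ c=\partial(a\times[-1,1]), \]
and $F_j=\psi^j(F)$ for all $j\in\Z$. When we regard $K_j$ as a curve in $\Sigma$, we call it
\[ \gamma_j=\tau_c^j(\gamma_0). \]
It divides $\Sigma$ into once-punctured tori $R^j_+$ and $R^j_-$, labeled so that $\ell_\ep\subset R^j_\ep$. Since $\psi^j$ identifies $V$ with a product neighborhood of $F_j$, the sutured complement of $F_j$ is $(M,\gamma_j)$.

Let $\theta(x,y)=\lk(x_+,y)$ be the Seifert form on $H_1(F)$. The Seifert form of $F_n$ pulls back under $\psi^n$ to
\begin{equation}\label{eq:theta}
\theta_n(x,y)=\theta(x,y)\pm n\,(x\cdot a)(y\cdot a),
\end{equation}
where the sign depends only on conventions. The next proposition combines results of \cite{bfkp}, \cite{ito}, and \cite{wang}.

\begin{proposition}\label{prop:known}
Suppose that $K_n\cong K$ for some $n\neq0$. Then $\theta(\ell,\ell)=0$, the curve $\ell$ is knotted in $S^3$, and $\det\theta=0$. The last condition is equivalent to $\Delta_K(t)=1$.
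\end{proposition}

\begin{proof}
Write $d=\det\theta$ and $z=t-2+t^{-1}$, so that $\Delta_K(t)=1+dz$. Equation \eqref{eq:theta} gives $\det\theta_n=d\pm n\,\theta(\ell,\ell)$, and hence $\theta(\ell,\ell)=0$.

If $\ell$ were unknotted, then the boundary of $F$ cut along $a$ would be a 2-component unlink. Thus $K$ would be a band sum of a split link, along a band which is nontrivial because $K$ is knotted. Wang \cite[Theorem~1.1]{wang} proved that the knots obtained by adding full twists to such a band are pairwise distinct. So $\ell$ is knotted.

The vanishing of $d$ is Ito's theorem \cite{ito}. It is stated there for $n=\pm1$, but the argument applies to all $n$, as he observes in \cite{ito-homfly}. Indeed, view $F$ as a disk with bands along $m$ and $\ell$. When $\theta(\ell,\ell)=0$, Ohtsuki's formula \cite[Corollary~3.5]{ohtsuki} for the reduced 2-loop polynomial is an affine function of the framing of the first band, and gives
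\[ \widehat\Theta_{K_n}(t)-\widehat\Theta_K(t)=\pm n\left(d\Big(-2-\frac{2d+1}{3}z\Big)-4v(1+dz)\right) \]
for some integer $v$. This must vanish. Its constant term tells us that $4v=-2d$, and then the coefficient of $z$ tells us that $d(4d-1)=0$. Thus $d=0$.
\end{proof}

\section{Homeomorphisms which preserve the Seifert surface}\label{sec:rigid}

In this section we show that twisting changes the surface $F$. This already proves Theorem~\ref{thm:twist} for knots with a unique genus-1 Seifert surface.

\begin{proposition}\label{prop:rigid}
If $n\neq0$, then no orientation-preserving homeomorphism of $S^3$ carries $F_n$ to $F$ as oriented surfaces.
\end{proposition}

The proof begins by comparing Seifert forms, as in \cite{bfkp}. This gives no contradiction by itself when $\Delta_K(t)=1$, but it identifies the homeomorphism well enough to apply the following:

\begin{theorem}[{\cite[Theorem~1]{mccullough}}]\label{thm:mcc}
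Let $N$ be a compact orientable 3-manifold, and let $C_1,\dots,C_r$ be disjoint, essential, pairwise non-isotopic simple closed curves in $\partial N$. Suppose that some homeomorphism of $N$ restricts on $\partial N$ to a product of nonzero powers of the Dehn twists about these curves, up to isotopy. Then each $C_i$ either bounds a disk in $N$ or cobounds an incompressible annulus in $N$ with some $C_j$, $j\neq i$.
\end{theorem}

Let $\iota_F$ be a hyperelliptic involution of $F$ preserving $a$ and $\ell$, and let
\[ \iota=(\iota_F\times\id)|_\Sigma. \]
This is an orientation-preserving involution of $\Sigma$. It preserves each of the curves $c$, $\ell_+$, and $\ell_-$, so it commutes up to isotopy with the Dehn twists about them.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $f$ is such a homeomorphism. By the uniqueness of product neighborhoods, we may assume that $f(V)=V$ and that
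\[ f\circ\psi^n=\varphi\times\id \]
on $V$, for some orientation-preserving homeomorphism $\varphi$ of $F$. Since $f$ preserves linking numbers, we have
\begin{equation}\label{eq:congruent}
\theta(\varphi_*x,\varphi_*y)=\theta_n(x,y).
\end{equation}
Proposition~\ref{prop:known} says that $\theta(\ell,\ell)=0$ and $\theta(\ell,m)\theta(m,\ell)=0$. The numbers
\[ \theta(\ell,m)=\lk(\ell_+,m) \quad\text{and}\quad \theta(m,\ell)=\lk(\ell_-,m) \]
differ by one, so there is a sign $\ep$ for which
\begin{equation}\label{eq:linking}
\lk(\ell_\ep,m)=0, \qquad \lk(\ell_{-\ep},m)=\pm1, \qquad \lk(c,m)=\pm1.
\end{equation}
If $\ep=+$ then $[\ell]$ spans the left kernel of both $\theta$ and $\theta_n$, and otherwise it spans the right kernel of both. Either way, \eqref{eq:congruent} implies that $\varphi_*[\ell]=\pm[\ell]$.

Up to isotopies which may rotate the boundary, a homeomorphism of $F$ is determined by its action on homology. Thus $\varphi$ is isotopic to $\tau_\ell^k$ or $\iota_F\tau_\ell^k$ for some $k$, and $k\neq0$ because $\theta_n\neq\theta$. The surfaces $F\times\{1\}$ and $F\times\{-1\}$ appear in $\Sigma$ with opposite orientations, so $f|_\Sigma$ is isotopic to
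\[ \iota^e\,\tau_{\ell_+}^{k}\tau_{\ell_-}^{-k}\tau_c^{-n}, \qquad e\in\{0,1\}. \]
It follows that the homeomorphism $f^2$ of $M$ restricts on $\Sigma$ to $\tau_{\ell_+}^{2k}\tau_{\ell_-}^{-2k}\tau_c^{-2n}$, up to isotopy.

The disjoint curves $\ell_+$, $\ell_-$, and $c$ cut $\Sigma$ into two pairs of pants, so Theorem~\ref{thm:mcc} applies. By \eqref{eq:linking}, the curve $\ell_\ep$ cannot cobound an annulus in $M$ with either of the other two. It therefore bounds a disk in $M$, contradicting the incompressibility of $F$.
\end{proof}

\section{Seifert surfaces and companion annuli}\label{sec:annuli}

We next relate annuli in $M$ to other Seifert surfaces for $K$. The arc $a$ plays no role in this section, so we write $\gamma=\gamma_0$ and $R_\pm=R^0_\pm$. Everything here applies to any genus-1 Seifert surface for a nontrivial knot, and in particular to $F_n$ when $K_n$ is nontrivial.

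\subsection{Companion annuli}

Let $u\subset F$ be a nonseparating simple closed curve, and let $B\subset R_\ep$ be an annulus whose core is isotopic to $u_\ep$. If $A\subset M$ is a properly embedded annulus with $\partial A=\partial B$, then the torus $A\cup B$ separates $S^3$, so it bounds a compact submanifold $Z\subset M$.

\begin{definition}
We call $A$ a \emph{companion annulus} for $u_\ep$ if it is not parallel to $B$ through $Z$. We then say that $F$ has a companion annulus \emph{on side $\ep$}. It is \emph{null} if the core of $B$ is nullhomologous in $Z$.
\end{definition}

We take the term ``companion annulus'' from Valdez-S\'anchez \cite{vs1,vs2}, who uses these annuli to study the Seifert surfaces of hyperbolic genus-1 knots. Lemma~\ref{lem:unique} in particular has a counterpart in his work. We include proofs because we must allow satellite knots.

If $w\subset F$ meets $u$ once, then $\lk(u_+,w)-\lk(u_-,w)=\pm1$. Therefore,
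\begin{equation}\label{eq:mod2}
[u_+]\neq[u_-]\in H_1(M;\Z/2\Z).
\end{equation}

\begin{lemma}\label{lem:null}
A companion annulus for $u_\ep$ is null if and only if $\theta(u,u)=0$ and $u$ is knotted. In this case $K$ is a satellite knot, and $u_{-\ep}$ has no companion annulus.
\end{lemma}

\begin{proof}
Either $Z$ is a solid torus with core $J$, or it is the exterior of a nontrivial knot $J$. In both cases $u_\ep$ is a curve $p\lambda+q\mu$ on $\partial N(J)$ with $\gcd(p,q)=1$. This torus shares the annulus $B$ with $R_\ep$, so $\theta(u,u)=\pm pq$.

If $Z$ is a solid torus, then $p\neq0$ because $R_\ep$ is incompressible, and $|p|\neq1$ because $A$ is not parallel to $B$. So $pq\neq0$ and $A$ is not null. If $Z$ is the exterior of $J$, then $pq=0$ exactly when $u_\ep$ is the meridian, which is unknotted and generates $H_1(Z)$, or the longitude, which is knotted and nullhomologous in $Z$. This proves the first claim.

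Now let $A$ be null, so that $\partial Z$ is incompressible in $Z$. If it compressed on the other side in $E_K$, then $Z$ would lie in a ball in $E_K$ and $u$ would be nullhomotopic, which it is not. Nor is $\partial Z$ boundary-parallel, since it misses $F$. Hence $K$ is a satellite. Finally, a companion annulus for $u_{-\ep}$ would also be null by the first claim, contradicting \eqref{eq:mod2}.
\end{proof}

\begin{lemma}\label{lem:incompressible}
Let $A$ be a companion annulus on side $\ep$. Then there is no boundary-compressing disk for $A$ whose boundary consists of a spanning arc of $A$ and an arc in $R_\ep$.
\end{lemma}

\begin{proof}
Suppose that $D$ is such a disk. If $D\cap R_\ep$ lies in $B$, then $D$ is a compressing disk for $\partial Z$ in $Z$ which meets the core of $B$ once, so $A$ is parallel to $B$. Otherwise this arc joins the two components of $\partial B$ in the pair of pants $R_\ep\setminus\inr(B)$. Boundary-compressing $A$ then gives a disk in $M$ with boundary parallel to $\gamma$, which is impossible since $K$ is nontrivial.
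\end{proof}

\begin{lemma}\label{lem:unique}
Up to isotopy, at most one nonseparating curve in $R_\ep$ has a companion annulus.
\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ are companion annuli for non-isotopic curves in $R_\ep$. Put $\partial A$ and $\partial A'$ in minimal position in $R_\ep$. They then cut $R_\ep$ into disks and a single collar of $\gamma$. Both annuli are incompressible, so we may also assume that no circle of $A\cap A'$ bounds a disk in either one.

Suppose that some arc of $A\cap A'$ is inessential in $A'$, and take an outermost one. By Lemma~\ref{lem:incompressible}, it is also inessential in $A$. Then an arc of $\partial A$ is homotopic rel endpoints to an arc of $\partial A'$ in $M$, and hence in $R_\ep$, contrary to minimal position. The same holds with $A$ and $A'$ exchanged, so $A\cap A'$ consists of arcs which span both annuli.

A regular neighborhood of $A\cup A'$ is thus an $I$-bundle whose horizontal boundary is a regular neighborhood $P$ of $\partial A\cup\partial A'$ in $R_\ep$. Its vertical boundary consists of annuli, which pair up the components of $\partial P$. Exactly one of these components is parallel to $\gamma$, and the rest bound disks in $R_\ep$. So $\gamma$ is nullhomotopic in $M$, a contradiction.
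\end{proof}

\subsection{Spanning tori and product disks}

\begin{definition}
A \emph{spanning torus} for $\gamma$ is a properly embedded once-punctured torus $G\subset M$ with $\partial G=\gamma$. It divides $M$ into pieces $N_+$ and $N_-$, where
\[ \partial N_\ep=G\cup R_\ep. \]
We say that $G$ is \emph{nontrivial} if it is parallel to neither $R_+$ nor $R_-$. A \emph{product disk for $G$ on side $\ep$} is a properly embedded disk in $N_\ep$ whose boundary consists of an arc in $G$ and an essential arc in $R_\ep$.
\end{definition}

Spanning tori are Seifert surfaces for $K$, so they are incompressible. Since $R_\ep$ is incompressible as well, it would be equivalent to ask that the arc in $G$ be essential.

Let $D$ be a product disk for $G$ on side $\ep$. Cutting $N_\ep$ along $D$ gives a manifold $Z$ with torus boundary $A\cup B$, where $B$ is the annulus obtained by cutting $R_\ep$ along $D\cap R_\ep$, and $A$ is the annulus obtained by boundary-compressing $G$ along $D$. If $A$ is parallel to $B$, then $G$ is parallel to $R_\ep$. Thus:
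\begin{equation}\label{eq:cut}
\text{if $G$ is nontrivial, then $A$ is a companion annulus for the core of $B$.}
\end{equation}
Moreover, $N_\ep$ deformation retracts onto each of $Z\cup R_\ep$ and $Z\cup G$, and the annulus $Z\cap G$ is isotopic to $B$ in $\partial Z$. By excision,
\begin{equation}\label{eq:excision}
H_*(N_\ep,R_\ep)\cong H_*(Z,B)\cong H_*(N_\ep,G).
\end{equation}
The lemma below is where we use the triviality of the Alexander polynomial to control other Seifert surfaces.

\begin{lemma}\label{lem:sides}
Suppose that $\Delta_K(t)=1$ and that $F$ has no null companion annulus.
\begin{enumerate}
\item No spanning torus for $\gamma$ has product disks on both sides.
\item If $F$ has a companion annulus on side $\ep$, then there is a nontrivial spanning torus for $\gamma$ which has no product disk on side $-\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H_1(R_-)\to H_1(M)$ is represented by a Seifert matrix, which is singular, so $H_*(M,R_-;\Q)\neq0$. Suppose that $G$ has product disks on both sides. By the exact sequence of the triple $(M,N_-,R_-)$, one of
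\[ H_*(N_-,R_-;\Q) \quad\text{and}\quad H_*(M,N_-;\Q)\cong H_*(N_+,G;\Q) \]
is nonzero. So \eqref{eq:excision} says that $H_*(Z,B;\Q)\neq0$ for one of the two disks. Since $Z$ has the homology of a circle, the core of $B$ is nullhomologous in $Z$. Then $A$ is a null companion annulus, a contradiction. This proves (1).

For (2), let $A$ be a companion annulus for $u_\ep$, and form $G$ by pushing the interior of $(R_\ep\setminus B)\cup A$ into $\inr(M)$. Then $N_\ep$ is a regular neighborhood of $R_\ep\cup Z$, and an essential arc of $R_\ep$ which misses $B$ gives a product disk on side $\ep$. By (1) there is none on side $-\ep$, so in particular $G$ is not parallel to $R_{-\ep}$. We also have
\[ \pi_1(N_\ep)\cong\pi_1(R_\ep)*_{\pi_1(B)}\pi_1(Z), \]
where $\pi_1(B)$ is a proper subgroup of $\pi_1(Z)$. Hence $\pi_1(R_\ep)\to\pi_1(N_\ep)$ is not onto, and $G$ is not parallel to $R_\ep$ either.
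\end{proof}

\section{On the sutures $\gamma_0$ and $\gamma_n$}\label{sec:pair}

We now consider both sutures at once. Note that whether $\ell_\ep$ has a companion annulus depends only on $M$ and $\ell_\ep$, and not on which suture we use. This section is devoted to our main technical result:

\begin{theorem}\label{thm:pair}
Let $n\neq0$. Suppose that $K$ and $K_n$ are both nontrivial, and that neither $\ell_+$ nor $\ell_-$ has a companion annulus. Let $G$ and $G'$ be nontrivial spanning tori for $\gamma_0$ and $\gamma_n$, respectively. Then there is a sign $\ep$ such that $G$ and $G'$ both have product disks on side $\ep$.
\end{theorem}

We will study the arcs of $G\cap G'$. The parity rule used below, and the construction of an annulus from two arcs which are parallel in both surfaces, are familiar from the theory of Dehn surgery \cite{cgls,gordon}. What supplies such a pair of arcs here is the hyperelliptic involution. We need the following combinatorial form of the fact that this involution preserves every system of arcs in a once-punctured torus.

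\begin{lemma}\label{lem:arcs}
Consider $N\geq1$ disjoint essential arcs in a once-punctured torus $G$, grouped into families of parallel arcs. Let $\sigma$ be the permutation of their endpoints which advances each one by $N$ places around $\partial G$. If $x$ is the $i$th arc in a family of size $k$ and has endpoints $p$ and $q$, then the $(k+1-i)$th arc $x^*$ in that family has endpoints $\sigma(p)$ and $\sigma(q)$. If $x\neq x^*$, then the rectangle between $x$ and $x^*$ meets $\partial G$ in an arc from $p$ to $\sigma(q)$ and an arc from $q$ to $\sigma(p)$.
\end{lemma}

\begin{proof}
There are at most three families, and the endpoints of arcs from different families alternate around $\partial G$. So the endpoints occur in consecutive blocks
\[ I_1,\ I_2,\ I_3,\ I_1',\ I_2',\ I_3', \]
some possibly empty, where the $j$th family joins $I_j$ to $I_j'$. Thus $\sigma$ exchanges the $i$th point of $I_j$ with the $i$th point of $I_j'$. Since $G$ is orientable, the $i$th point of $I_j$ is joined by an arc to the $(k+1-i)$th point of $I_j'$, where $k=|I_j|$. Both claims follow.
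\end{proof}

We assume the hypotheses of Theorem~\ref{thm:pair} until its proof is complete. The involution $\iota$ of \S\ref{sec:rigid} preserves the oriented curve $\gamma_0$ and commutes with $\tau_c$ up to isotopy, so it preserves the oriented isotopy class of $\gamma_n$. Choose an $\iota$-invariant hyperbolic metric on $\Sigma$. After isotoping $G$, $G'$, and $\ell_\pm$ separately, we may assume that $\gamma_0$, $\gamma_n$, and $\ell_\pm$ are geodesics. Then $\iota$ rotates each of $\gamma_0$ and $\gamma_n$ by half its length. These two curves miss $\ell_\pm$, and they meet each other minimally, in
\[ |n|\cdot i(c,\gamma_0)^2=4|n|>0 \]
points \cite[Proposition~3.2]{fm}.

Call the arcs into which these points divide $\gamma_0$ its \emph{segments}. Each segment of $\gamma_0$ is an essential arc in some $R^n_\ep$, since there are no bigons, and it is disjoint from $\ell_\ep$. So the segments in $R^n_\ep$ are all parallel, and cutting $R^n_\ep$ along any one of them leaves an annulus with core $\ell_\ep$. The same is true with $\gamma_0$ and $\gamma_n$ exchanged.

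Isotope $G$ and $G'$ rel boundary so that they are transverse and no circle of $G\cap G'$ bounds a disk in either surface. We write $N_\pm$ and $N'_\pm$ for the pieces into which $G$ and $G'$ divide $M$.

\begin{lemma}\label{lem:partner}
Every arc of $G\cap G'$ is essential in both surfaces. If $x$ is such an arc, with endpoints $p$ and $q$, then $\iota(p)$ and $\iota(q)$ are the endpoints of another such arc $x^*\neq x$. There are rectangles
\[ Q\subset G \quad\text{and}\quad Q'\subset G' \]
between $x$ and $x^*$, each of which meets $\Sigma$ in an arc from $p$ to $\iota(q)$ and an arc from $q$ to $\iota(p)$.
\end{lemma}

\begin{proof}
If some arc is inessential in $G$, then an outermost one cuts off a disk in $G$ whose interior misses $G'$ and which meets $\Sigma$ in a segment of $\gamma_0$. This is a product disk for $G'$ on some side $\ep$. By \eqref{eq:cut}, the curve $\ell_\ep$ has a companion annulus, contrary to assumption. By symmetry, the arcs are essential in $G'$ too.

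We can therefore apply Lemma~\ref{lem:arcs} to both $G$ and $G'$. In each case the permutation $\sigma$ of $\gamma_0\cap\gamma_n$ is the restriction of $\iota$, since $\iota$ preserves this set and acts as a half-turn on each curve. So both applications produce the same arc $x^*$.

It remains to see that $x^*\neq x$. The surfaces and $M$ are orientable, so $\gamma_0$ and $\gamma_n$ intersect with opposite signs at the two ends of $x$. They intersect with the same sign at $p$ and $\iota(p)$, since $\iota$ preserves the orientations of $\Sigma$, $\gamma_0$, and $\gamma_n$. Hence $\iota(p)$ is neither $p$ nor $q$.
\end{proof}

In particular, every family of parallel arcs in $G$ or $G'$ has even size. We say that $x$ is \emph{central in $G$} if it is one of the two middle arcs of its family, or equivalently if $\inr(Q)$ is disjoint from $G'$. We define \emph{central in $G'$} in the same way.

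Suppose that $x$ is central in $G$. Then $Q$ lies in $N'_\ep$ for some $\ep$, and it meets $\Sigma$ in two segments $s_1,s_2\subset R^n_\ep$ of $\gamma_0$. By Lemma~\ref{lem:partner}, the rectangle $Q'$ meets $\Sigma$ in two disjoint arcs $s_1',s_2'\subset\gamma_n$ with $\partial s_i'=\partial s_i$. Since $Q\cap Q'=x\cup x^*$, the union
\[ A=Q\cup Q' \]
is a properly embedded annulus in $M$, with boundary components $s_1\cup s_1'$ and $s_2\cup s_2'$, and $x$ is a spanning arc of $A$. The segments $s_1$ and $s_2$ cut $R^n_\ep$ into a rectangle and an annulus $B$ with core $\ell_\ep$. Each $s_i'$ joins the ends of $s_i$ and avoids the ends of the other segment, so
\[ \partial B=\partial A. \]
As $\ell_\ep$ has no companion annulus, $A$ must be parallel to $B$ through a solid torus $Z\subset M$.

\begin{lemma}\label{lem:central}
Some arc of $G\cap G'$ is central in both $G$ and $G'$.
\end{lemma}

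\begin{proof}
Let $x$ be central in $G$, and use the notation above. If $x$ is not central in $G'$, then $Q'$ contains further arcs, the middle two of which are arcs $z$ and $z^*$ that are central in $G'$. We claim that $z$ is central in $G$.

Each point of $\gamma_0\cap\inr(s_i')$ is an endpoint of a segment of $\gamma_0$ lying in $B$. Such a segment misses $\ell_\ep$, so both of its endpoints are on $s_i'$. These segments are all parallel to $s_i$, so their endpoints are nested along $s_i'$. In particular, the two middle points of $\gamma_0\cap\inr(s_i')$, which are endpoints of $z$ and $z^*$, are joined by a segment $r_i\subset B$.

The simple closed curve
\[ z\cup r_1\cup z^*\cup r_2\subset G \]
bounds a disk in $A\cup B$. This disk is made up of $Q$, the two strips of $Q'$ outside $z$ and $z^*$, and the rectangles in $B$ between $s_i$ and $r_i$ for $i=1,2$. Since $G$ is $\pi_1$-injective, the curve also bounds a disk in $G$, which is the rectangle between $z$ and $z^*$. Its sides $r_1$ and $r_2$ are single segments, so it contains no other arcs of $G\cap G'$. This proves the claim.
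\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $x$ be central in both surfaces, and construct $\ep$, $A$, $B$, and $Z$ from $x$ as above. By construction, $A\cup B\subset N'_\ep$. The interiors of $s_1'$ and $s_2'$ now miss $\gamma_0$, and hence so does the interior of $B$. As $B$ contains $\ell_\ep$, it follows that
\[ B\subset R^0_\ep\cap R^n_\ep. \]
The interior of $Q'$ misses $G$, and $s_1'\subset R^0_\ep$, so $A\cup B\subset N_\ep$ as well. Each of $S^3\setminus N_\ep$ and $S^3\setminus N'_\ep$ is connected, contains $\inr(V)$, and misses $\partial Z$. Therefore,
\[ Z\subset N_\ep\cap N'_\ep. \]
The parallelism from $A$ to $B$ sweeps out a disk $D\subset Z$ bounded by $x$ and a spanning arc $y$ of $B$. The arc $y$ is properly embedded in both $R^0_\ep$ and $R^n_\ep$, and it is essential in both because it crosses $\ell_\ep$ an odd number of times. Since $x\subset G\cap G'$, we conclude that $D$ is a product disk on side $\ep$ for both $G$ and $G'$.
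\end{proof}

We will apply the theorem in the following form.

\begin{corollary}\label{cor:opposite}
Suppose that $K_n\cong K$ with $n\neq0$, and that neither $F$ nor $F_n$ has a null companion annulus.
\begin{enumerate}
\item Any two nontrivial spanning tori, one for $\gamma_0$ and one for $\gamma_n$, have product disks on a common side.
\item If $F$ has a companion annulus on side $\ep$, then $F_n$ has none on side $-\ep$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:known} and Lemma~\ref{lem:null}, a companion annulus for $\ell_+$ or $\ell_-$ would be null. So there is none, and (1) follows from Theorem~\ref{thm:pair}.

Proposition~\ref{prop:known} also says that both knots have trivial Alexander polynomial. If (2) failed, then Lemma~\ref{lem:sides} would provide a nontrivial spanning torus for $\gamma_0$ with no product disk on side $-\ep$, and a nontrivial spanning torus for $\gamma_n$ with no product disk on side $\ep$. This contradicts (1).
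\end{proof}

\section{The hyperbolic case}\label{sec:hyperbolic}

In this section we combine Proposition~\ref{prop:rigid} with Corollary~\ref{cor:opposite} to obtain:

\begin{theorem}\label{thm:hyperbolic}
Theorem~\ref{thm:twist} holds when $K$ is hyperbolic.
\end{theorem}

We first need to understand how two Seifert surfaces for the same knot can intersect. The next lemma is a variant of an analysis by Sakuma and Shackleton \cite{ss}, in which we keep track of sides by using the infinite cyclic cover as in \cite{kakimizu}.

\begin{lemma}\label{lem:two-surfaces}
Let $S,S'\subset E_K$ be genus-1 Seifert surfaces for a hyperbolic knot $K$ which cannot be made disjoint by an isotopy. Then there is a sign $\ep$ such that $S$ has a companion annulus on side $\ep$ and $S'$ has one on side $-\ep$.
\end{lemma}

\begin{proof}
Isotope the surfaces so that they have disjoint boundaries and meet in as few circles as possible. None of these circles bounds a disk in either surface, so in each surface they are boundary-parallel or nonseparating. The manifold $S^3_0(K)$ is irreducible \cite[Corollary~8.3]{gabai3}, so the nonseparating tori obtained by capping off $S$ and $S'$ are incompressible. A circle of $S\cap S'$ is thus boundary-parallel in either surface if and only if it is nullhomotopic in $S^3_0(K)$.

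Suppose that there are such circles, and let $w$ be the one closest to $\partial S$ in $S$. Let $C\subset S$ and $C'\subset S'$ be the annuli between $w$ and the respective boundaries. Then $C\cup C'$ is a properly embedded incompressible annulus in $E_K$. Since $K$ is hyperbolic, it is parallel into $\partial E_K$ through a solid torus. This solid torus cannot contain the $\pi_1$-injective once-punctured torus $S'\setminus C'$, so we can push $C'$ across it and slightly past $C$. This removes $w$ without creating new intersections, a contradiction. So the circles of $S\cap S'$ are nonseparating, and hence mutually parallel, in both surfaces.

Now choose lifts $\tilde S$ and $\tilde S'$ to the infinite cyclic cover of $E_K$ which meet each other. Every lift separates the cover into a positive and a negative side. Define $\ep$ so that $\partial\tilde S'$ lies on side $-\ep$ of $\tilde S$; then $\partial\tilde S$ lies on side $\ep$ of $\tilde S'$.

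Among the lifts of $S$ which meet $\tilde S'$, take the one farthest in direction $\ep$. The part of $\tilde S'$ on side $\ep$ of this lift is nonempty and does not contain $\partial\tilde S'$, so it consists of annuli. Any one of them projects to an embedded annulus in $E_K$ cut along $S$, with both boundary components on side $\ep$. It is not parallel into $S$, by the minimality of $|S\cap S'|$, so it is a companion annulus. In the same way, the lift of $S'$ which is farthest in direction $-\ep$ among those meeting $\tilde S$ gives a companion annulus for $S'$ on side $-\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Suppose that an orientation-preserving homeomorphism $f$ of $S^3$ carries $K_n$ to $K$, where $n\neq0$, and let
\[ S=f(F_n). \]
Since $f$ respects the orientations of the knots, it takes side $\ep$ of $F_n$ to side $\ep$ of $S$. Proposition~\ref{prop:rigid} says that $S$ is not isotopic to $F$. Neither $F$ nor $F_n$ has a null companion annulus, by Lemma~\ref{lem:null}, so Corollary~\ref{cor:opposite} applies. Its second part, together with Lemma~\ref{lem:two-surfaces}, shows that we can isotope $f$ to make $S$ disjoint from $F$ in $E_K$.

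Then $S$ and $f^{-1}(F)$ determine nontrivial spanning tori $G$ and $G'$ for $\gamma_0$ and $\gamma_n$, respectively. By the first part of Corollary~\ref{cor:opposite}, they have product disks on a common side $\ep$. The surfaces $F$ and $S$ cut $E_K$ into two regions, and the region on side $\ep$ of $S$ is the region on side $-\ep$ of $F$. So $f$ carries the product disk for $G'$ to a product disk for $G$ on side $-\ep$. Now $G$ has product disks on both sides, which contradicts Lemma~\ref{lem:sides} because $\Delta_K(t)=1$ by Proposition~\ref{prop:known}.
\end{proof}

\section{The satellite case}\label{sec:satellite}

In this final section we reduce Theorem~\ref{thm:twist} to Theorem~\ref{thm:hyperbolic}. The main point is to show that the essential tori in the exteriors of $K$ and $K_n$ can all be moved into $M$. The only obstruction to this is the following.

\begin{definition}
We say that $F$ is \emph{exceptional} if there is a nonseparating curve $u\subset F$ such that $u_+$ and $u_-$ both have companion annuli.
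\end{definition}

A \emph{torus system} in a compact irreducible 3-manifold $N$ is a union of disjoint, pairwise non-parallel, essential tori. Let $\nu(N)$ be the largest number of tori in such a system, which is finite by Kneser--Haken finiteness.

We identify $M$ with $E_K$ cut along $F$. A torus system in $M$ is then also one in $E_K$. Indeed, its tori remain incompressible because $F$ is incompressible. They are not boundary-parallel because they miss $F$, and a product region between two of them would miss the connected surface $F$ and so lie in $M$. Thus $\nu(E_K)\geq\nu(M)$.

\begin{lemma}\label{lem:not-exceptional}
If $F$ is not exceptional, then $\nu(E_K)=\nu(M)$.
\end{lemma}

\begin{proof}
Let $\cT$ be a torus system in $E_K$, isotoped to meet $F$ minimally. It suffices to show that $\cT$ misses $F$. Suppose instead that some $T\subset\cT$ meets $F$. No circle of $T\cap F$ bounds a disk in either surface.

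The torus $T$ bounds a solid torus containing $K$, with knotted core $J$. If $K$ has winding number $w$, then Schubert's formula \cite{schubert} says that
\[ 1=g(K)=|w|\,g(J)+g_0, \]
where $g_0$ is the least genus of a surface in the solid torus bounded by $K$ and $|w|$ longitudes. If $w\neq0$, then $|w|=1$ and $g_0=0$, so $K$ is isotopic to the core and $T$ is boundary-parallel. Hence $w=0$.

If some circles of $T\cap F$ were boundary-parallel in $F$, then the one closest to $K$ would be isotopic to $K$ within the solid torus. Having winding number zero, it would be a meridian, and $K$ would be trivial. So all of the circles are parallel in $F$ to one nonseparating curve $u$.

Since $w=0$, the torus $T$ lifts to the infinite cyclic cover of $E_K$. For each $\ep$, consider the lift of $F$ which is farthest in direction $\ep$ among those meeting a fixed lift of $T$. It cuts off an annulus which projects to an annulus in $M$ bounded by two copies of $u_\ep$. This is a companion annulus, by the minimality of $|\cT\cap F|$. So $F$ is exceptional, a contradiction.
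\end{proof}

\begin{lemma}\label{lem:exceptional}
If $F$ is exceptional, then $\nu(E_K)>\nu(M)$.
\end{lemma}

\begin{proof}
Let $\cT\subset M$ be a system of $\nu(M)$ tori, and let $A_\pm$ be companion annuli for $u_\pm$. We first arrange for these annuli to miss $\cT$. After an isotopy, $A_\ep$ meets $\cT$ only in core circles. If there are any, let $C\subset A_\ep$ be the subannulus from one boundary component to the nearest such circle. That circle lies on a torus of $\cT$, which bounds a nontrivial knot exterior $Y\subset M$. We replace $A_\ep$ with the frontier of a regular neighborhood of $C\cup Y$, which is a companion annulus for $u_\ep$ disjoint from $\cT$.

By \eqref{eq:mod2}, no circle of $A_+\cap A_-$ is a core of both annuli. Since they are incompressible, every such circle bounds a disk in both. We remove these circles by isotopies across balls, which necessarily miss $\cT$. The regions $Z_\pm$ cut off by $A_\pm$ are then disjoint. We may assume that $Z_\pm\cap\Sigma=B\times\{\pm1\}$, where $B\subset F$ is an annular neighborhood of $u$. Let
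\[ U=Z_+\cup(B\times[-1,1])\cup Z_-. \]
Then $T=\partial U$ is a torus which misses $\cT$ and meets $F$ in $\partial B$. We claim that $\cT\cup T$ is a torus system in $E_K$.

Suppose that $D$ is a compressing disk for $T$. We may assume that $\partial D$ meets $\partial B$ minimally in $T$, and that $D\cap F$ contains no circles. If $D$ misses $F$, then $\partial D$ is parallel to $u$, contradicting the incompressibility of $F$. Otherwise, an outermost arc of $D\cap F$ cuts off a disk of the kind excluded by Lemma~\ref{lem:incompressible}. So $T$ is incompressible.

Now suppose that $T$ cobounds a product region with $\partial E_K$ or with a torus of $\cT$. If this region lies outside $U$, then it contains the $\pi_1$-injective pair of pants $F\setminus\inr(B)$, which is impossible since its fundamental group is abelian. If it lies inside $U$, then it contains the incompressible annulus $B$, whose boundary is on $T$. So $B$ is parallel into $T$, which means that $A_+$ or $A_-$ is not a companion annulus. This contradiction proves the claim.
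\end{proof}

\begin{proposition}\label{prop:tori}
If $K_n\cong K$ for some $n\neq0$, then
\[ \nu(E_K)=\nu(M)=\nu(E_{K_n}). \]
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:not-exceptional} and \ref{lem:exceptional} apply to both $F$ and $F_n$, with the same manifold $M$. Since $\nu(E_K)=\nu(E_{K_n})$, either neither surface is exceptional, in which case we are done, or both are.

Suppose that both are, and let $u\subset F$ be a curve such that $u_+$ and $u_-$ have companion annuli. By Lemma~\ref{lem:unique}, every companion annulus of $F$ is a companion annulus for $u_+$ or $u_-$. The last assertion of Lemma~\ref{lem:null} then says that none of them is null. The same is true of $F_n$. But $F$ has a companion annulus on the positive side and $F_n$ has one on the negative side, contradicting Corollary~\ref{cor:opposite}.
\end{proof}

We are now ready to prove Theorem~\ref{thm:twist}, and with it Theorem~\ref{thm:main}.

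\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Suppose that an orientation-preserving homeomorphism $f$ of $S^3$ carries $K_n$ to $K$, where $n\neq0$. Then $K$ is not a torus knot, since $\Delta_K(t)=1$, and it is not hyperbolic, by Theorem~\ref{thm:hyperbolic}. So it is a satellite \cite{thurston}. By Proposition~\ref{prop:tori}, there is a nonempty torus system $\cT\subset M$ which is maximal in both $E_K$ and $E_{K_n}$. Each of its tori bounds a nontrivial knot exterior in $M$. Let $Y_1,\dots,Y_r$ be the outermost of these exteriors, and set
\[ X_j=E_{K_j}\setminus\inr(Y_1\cup\dots\cup Y_r), \qquad j\in\{0,n\}. \]

Each $X_j$ is irreducible, and it contains no essential torus by the maximality of $\cT$. It is not Seifert fibered, since the essential surface $F_j\subset X_j$ has negative Euler characteristic and misses a boundary component, and so can be neither vertical nor horizontal. Thus $X_j$ is hyperbolic \cite{thurston}, and it is the piece of the JSJ decomposition of $E_{K_j}$ which contains $\partial E_{K_j}$. By the uniqueness of this decomposition, we may isotope $f$ so that $f(X_n)=X_0$. Then $f$ permutes the $Y_i$ and preserves
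\[ W=S^3\setminus\inr(Y_1\cup\dots\cup Y_r). \]

Let $\mu_i,\lambda_i\subset\partial Y_i$ be the standard meridian and longitude of the knot whose exterior is $Y_i$. The $Y_i$ lie in disjoint balls, each obtained from $Y_i$ by attaching a 2-handle along $\mu_i$; this is due to Schubert, see \cite[Proposition~2.1]{budney}. Hence $W$ is a connected sum of $r$ solid tori, in which the $\mu_i$ bound meridian disks. For $k\in\Z$, let $W_k$ be the Dehn filling of $W$ along the slopes
\[ \lambda_i+k\mu_i, \qquad i=1,\dots,r. \]
Each of these meets $\mu_i$ once, so $W_k\cong S^3$. As $f$ is an orientation-preserving homeomorphism of $S^3$ which permutes the $Y_i$, it permutes these slopes. Thus $f|_W$ extends to an orientation-preserving homeomorphism of $W_k$ carrying $K_n$ to $K$.

The handlebody $V$ lies in $W$. So in the 3-sphere $W_k$, the surface $F$ is still a genus-1 Seifert surface for $K$, and $F_n=\psi^n(F)$ is still obtained from it by $n$ full twists along $a$. But the exterior of $K$ in $W_k$ is a Dehn filling of $X_0$, which is hyperbolic for all large $k$ by Thurston's hyperbolic Dehn filling theorem \cite{thurston}. This contradicts Theorem~\ref{thm:hyperbolic}.
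\end{proof}

\end{document}
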